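\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[margin=30truemm]{geometry}
\hypersetup{colorlinks=true}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NE}{\overline{\rm NE}}
\newcommand{\coeff}{\operatorname{coeff}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\title[Terminating MMP for analytic lc pairs]{A short proof of the existence of terminating minimal model programs for complex analytic log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enokizono and Hashizume constructed terminating minimal model programs with ample scaling for complex analytic log canonical pairs that have a log minimal model or are not pseudo-effective.
We give a simpler proof of their theorem, by one induction on a subspace of the N\'eron--Severi space of a fixed resolution.
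\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the minimal model program (MMP, for short) for log canonical (lc, for short) pairs that are projective over a Stein space and not necessarily $\mathbb{Q}$-factorial.
A log minimal model of such a pair is allowed to extract divisors, so it is not clear that one can be reached by an MMP starting from the pair itself.
Hashizume and Hu \cite{hh} showed that this is possible for algebraic varieties, and Enokizono and Hashizume \cite{eh2} extended the result to complex analytic spaces.

Our purpose is to give a simpler proof of the latter result, which reads as follows.
Property (P) is recalled in Definition \ref{defn--P}.

\begin{thm}[{\cite[Theorem 1.1]{eh2}}, cf.~{\cite[Theorem 1.7]{hh}}]\label{thm--main}
Assume that a projective morphism $\pi\colon X\to Y$ and a compact set $W\subset Y$ have property (P).
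Consider an lc pair $(X,\Delta)$ and a $\pi$-ample $\R$-divisor $A$ for which $(X,\Delta+A)$ is lc and $K_X+\Delta+A$ is nef over $W$.
Assume one of the following:
\begin{enumerate}[(a)]
\item $K_X+\Delta$ is not pseudo-effective over $Y$;
\item over some neighborhood of $W$, the pair $(X,\Delta)$ has a log minimal model around $W$.
\end{enumerate}
Then $W$ has a Stein open neighborhood $Y'$ over which there is a finite $(K_X+\Delta)$-MMP around $W$ with scaling of $A$
$$(X,\Delta)=(X_0,\Delta_0)\dashrightarrow (X_1,\Delta_1)\dashrightarrow\cdots\dashrightarrow (X_n,\Delta_n),$$
each step being a bimeromorphic contraction over $Y'$, whose last pair is a log minimal model or a Mori fiber space of $(X,\Delta)$ over $Y'$ around $W$.
If (b) holds with a good minimal model, then the last pair is a good minimal model.
\end{thm}

The difficulty is that infinitely many steps might occur at one nef threshold.
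The proof in \cite{eh2}, which follows \cite{hh}, has two rounds.
The first round \cite[Lemma 2.7]{eh2} produces a terminating MMP without prescribed scaling.
It lifts MMP to dlt blow-ups in order to stabilize the contracted divisors and then the Picard number, forces the thresholds to decrease by a scaling divisor whose coefficients are linearly independent over a suitable field, and applies Birkar's termination criterion (\cite[Theorem 4.1]{b12}, \cite[Theorem 3.15]{eh1}).
The second round uses the first to cross each threshold of $A$, and applies the criterion again.
For algebraic varieties, Hu and Huang \cite{huhuang} recently proved that every MMP with ample scaling terminates.
That stronger result uses special termination, the canonical bundle formula, the methods of \cite{has}, and again Birkar's criterion.

We show that the first round is unnecessary.
To a pair we attach the space of divisor classes that are trivial on every negative extremal ray met by any of its MMP.
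After an easy reduction, crossing a threshold is an instance of Theorem \ref{thm--main} for which this space is strictly larger, so induction applies.
In place of Birkar's criterion we prove Lemma \ref{lem--closed}, by comparing divisors on a log resolution.
Thus we do not lift any MMP, control the Picard numbers along an MMP, or choose generic coefficients, and only finite sequences of steps appear.
The substantial results that we quote are the cone theorem with its standard supplements, the existence of lc flips, and the existence of log minimal models for boundaries with an ample part (Theorems \ref{thm--cone}--\ref{thm--ample}).
They are also the starting point of \cite{eh2}, and we do not simplify their proofs.

Several ideas are borrowed.
Lemma \ref{lem--trivial} is standard (cf.~\cite[Proposition 3.2]{b11}), and its use to cross a threshold comes from \cite{hh}.
Lemma \ref{lem--closed} is a form of Birkar's criterion, and its proof keeps his idea of running an auxiliary MMP that is trivial for the nef part (see also \cite{bh}).
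Arguing with an infimum of thresholds is familiar from \cite{b10}.
Our induction resembles the induction on the dimension of a polytope in \cite[Lemma 7.1]{bchm}, and the space we use is essentially the common kernel of the extremal-ray functions of \cite{has}.

The paper is organized as follows.
Section \ref{sec2} fixes the notation and states the quoted results.
Section \ref{sec3} contains the proof of Theorem \ref{thm--main}.

\section{Minimal model program around a Stein compact set}\label{sec2}

For the basic notions on analytic varieties, divisors, and singularities of pairs, we follow \cite{f1}.

\begin{defn}[Property (P), see \cite{f1}]\label{defn--P}
A projective morphism $\pi\colon X\to Y$ and a compact set $W\subset Y$ have {\em property (P)} if $X$ is a normal analytic variety, $Y$ is Stein, $W$ is Stein compact, and every analytic subset of an open neighborhood of $W$ meets $W$ in finitely many connected components.
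In this case $N^1(X/Y;W)$ has finite dimension $\rho(X/Y;W)$ (\cite[Subsection 4.1]{f1}).
\end{defn}

We replace $Y$ by smaller Stein open neighborhoods of $W$ without mention.
In particular, divisors have finitely many components, and $\R$-Cartier divisors are finite combinations of Cartier divisors.
{\em Nef} means nef over $W$, while {\em ample} and {\em pseudo-effective} are meant over $Y$.

By passing to the Stein factorization and treating the finitely many connected components of $W$ separately, we assume that $\pi$ is a contraction and $W$ is connected and non-empty (see \cite[Lemmas 2.5 and 2.6]{eh1}).
Nothing is lost, since MMP with scaling over different components can be merged by always proceeding on a component with the largest nef threshold.
We take $Y$ connected, so that $X$ remains irreducible.
Pseudo-effectivity is not affected by shrinking $Y$, and nef divisors are pseudo-effective.

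\begin{defn}[Comparison of divisors]
A {\em model} is a normal analytic variety, projective over $Y$, with a bimeromorphic map to $X$ over $Y$.
Canonical divisors of models are chosen compatibly.
{\em Sums, equalities, and inequalities of $\R$-Cartier divisors on different models are understood after pulling back to a common resolution.}
If $M$ is an $\R$-Cartier divisor on some model, then $M_{X'}$ denotes the $\R$-divisor on a model $X'$ obtained by pulling $M$ back to a common resolution and pushing it forward.
For a bimeromorphic contraction to $X'$, this is the usual transform.
\end{defn}

With this notation, the negativity lemma (\cite[Corollary 2.16]{eh1}) takes the following form, for $Q$ a nef $\R$-Cartier divisor on any model and $M$ an $\R$-Cartier divisor on $X'$:
\begin{equation}\label{eq--neg}\tag{N}
Q_{X'}\leq M\quad\Longrightarrow\quad Q\leq M.
\end{equation}
We also use two elementary consequences of projectivity over a Stein space.
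Every $\R$-divisor on a model is bounded above by a Cartier divisor.
If $(X,\Delta)$ is lc and $A$ is ample, then by Bertini's theorem $(X,\Delta+A')$ is lc for some effective $A'\sim_{\R}A$.

\begin{defn}[Models of pairs, cf.~{\cite[Definition 3.1]{eh1}}]\label{defn--models}
Let $(X,\Delta)$ be lc and put $D=K_X+\Delta$.
On a model $X'$, let $\Delta'$ be the transform of $\Delta$ plus all prime divisors that are exceptional over $X$.
Assume that $P=K_{X'}+\Delta'$ is $\R$-Cartier, and that $a(S,X,\Delta)<a(S,X',\Delta')$ for each prime divisor $S$ on $X$ that is exceptional over $X'$.
Then $(X',\Delta')$ is
\begin{itemize}
\item a {\em log minimal model} if $P$ is nef, and a {\em good minimal model} if moreover $P$ is semi-ample over a neighborhood of $W$;
\item a {\em Mori fiber space} if $P\leq D$ and $-P$ is ample over $Z$ for a contraction $X'\to Z$ over $Y$ with $\dim Z<\dim X'$ and $\rho(X'/Y;W)-\rho(Z/Y;W)=1$.
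\end{itemize}
It is convenient to have a weaker notion.
A {\em nef model} of $(X,\Delta)$ is any lc pair $(X',\Delta')$ on a model such that $P=K_{X'}+\Delta'$ is nef, $P\leq D$, and $D_{X'}=P$.
We consider the condition
\begin{equation}\label{eq--star}\tag{$*$}
\text{$K_X+\Delta$ is not pseudo-effective, or $(X,\Delta)$ has a nef model.}
\end{equation}
\end{defn}

\begin{rem}\label{rem--models}
A log minimal model is a nef model.
Indeed, $P_X\leq D$ gives $P\leq D$ by \eqref{eq--neg}.
A prime divisor $S$ on $X'$ that is exceptional over $X$ then satisfies $-1\leq a(S,X,\Delta)\leq a(S,X',\Delta')=-1$, whence $D_{X'}=P$.
For the same reason $D_{X'}=P$ for a Mori fiber space, so $D$ is not pseudo-effective if a Mori fiber space exists.
By \eqref{eq--neg}, all nef models of $(X,\Delta)$ have the same divisor $P$.
\end{rem}

\begin{defn}[MMP]\label{defn--mmp}
Let $D$ be an $\R$-Cartier divisor on a model $X$.
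A {\em step of a $D$-MMP} consists of bimeromorphic morphisms of models
$$X\overset{f}{\longrightarrow}Z\overset{f^+}{\longleftarrow}X^+$$
such that $f$ is the contraction of a $D$-negative extremal ray $R$ of $\NE(X/Y;W)$, the map $X\dashrightarrow X^+$ is a bimeromorphic contraction, and $-D$ and $D_{X^+}$ are ample over $Z$.
It is a step {\em with scaling of $A$} if the {\em nef threshold}
$$\lambda=\min\{t\geq 0\mid D+tA\text{ is nef}\}$$
exists and $(D+\lambda A)\cdot R=0$.
These notions depend only on the $\R$-linear equivalence classes of $D$ and $A$.

In this paper, a {\em $D$-MMP} $X\dashrightarrow X'$ is a finite, possibly empty, sequence of steps.
We call it {\em complete} if $D_{X'}$ is nef or some $D_{X'}$-negative extremal ray has a contraction of fiber type.
\end{defn}

We now state the three results on which the proof rests.

\begin{thm}[{\cite[Theorems 1.2 and 14.3]{f2}}]\label{thm--cone}
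Let $(X,\Delta)$ be lc and put $D=K_X+\Delta$.
\begin{enumerate}[(1)]
\item The cone $\NE(X/Y;W)$ is the sum of its $D$-non-negative part and its $D$-negative extremal rays.
Each such ray $R$ is spanned by a curve $C$ with $-D\cdot C\leq 2\dim X$.
\item Each such ray $R$ has a contraction $f\colon X\to Z$ with $Z$ projective over $Y$ and $-D$ ample over $Z$.
Every line bundle of degree zero on $R$ is pulled back from $Z$.
\item If $D$ is nef, then it is a positive real combination of nef Cartier divisors.
\end{enumerate}
\end{thm}

Part (3) holds because the lc boundaries $B$ supported on ${\rm Supp}\,\Delta$ with $K_X+B$ nef form a rational polytope.

\begin{thm}[{\cite[Theorem 1.7]{f3}}]\label{thm--flip}
If the contraction $f$ in Theorem \ref{thm--cone} is bimeromorphic, then it is part of a step of a $D$-MMP.
\end{thm}

The statement in \cite{f3} is for small $f$, but its proof does not use this assumption, as noted in \cite[Remark 2.6]{eh2}.

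\begin{thm}[{\cite[Theorem 1.1]{eh1}}]\label{thm--ample}
Let $(X,\Delta+A)$ be lc, with $\Delta\geq 0$ and $A\geq0$ ample.
\begin{enumerate}[(1)]
\item The pair $(X,\Delta+A)$ has a log minimal model or a Mori fiber space.
In particular, it satisfies \eqref{eq--star}.
\item If $(X,\Delta)$ is log smooth, then there is a complete $(K_X+\Delta+A)$-MMP.
\end{enumerate}
\end{thm}

The model in (1) is constructed from a dlt blow-up, so (1) provides no MMP on $X$.
Part (2) is the case where the dlt blow-up is the identity.
After a perturbation it is a statement on klt pairs, covered by the analytic version \cite{f1} of \cite{bchm}.

\begin{rem}\label{rem--mmp}
We list the formal properties of MMP that we need.
Let $(X,\Delta)$ be lc and put $D=K_X+\Delta$.
\begin{enumerate}[(1)]
\item For a step of a $D$-MMP, the negativity lemma gives $D_{X^+}\leq D$, with strict inequality along each contracted divisor (cf.~\cite[Lemma 3.38]{km}).
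Hence the pairs stay lc, and a complete $D$-MMP ends with a log minimal model or a Mori fiber space.

\item Condition \eqref{eq--star} is preserved by a $D$-MMP.
Indeed, if $D$ is not pseudo-effective, then neither is $D_{X^+}\leq D$.
If $P$ comes from a nef model, then $P\leq D_{X^+}\leq D$ by \eqref{eq--neg}, so the same pair is a nef model after the step.

\item By Theorem \ref{thm--cone} (2), any $\R$-Cartier divisor $M$ on $X$ satisfies $M\sim_{\R}aD+f^*M'$ for some $a\in\R$ and some $\R$-Cartier divisor $M'$ on $Z$.
Therefore $M_{X^+}$ is $\R$-Cartier, and $M_{X^+}\leq M$ if $M\cdot R\leq0$.
If $M\cdot R=0$, then $M_{X^+}=M$, and $M_{X^+}$ is nef (resp.~Cartier) when $M$ is.

\item By (3), nef thresholds do not increase in a $D$-MMP $X\dashrightarrow X'$ with scaling of $A$.
If $t$ is the threshold on $X'$, then $(D+tA)_{X'}\leq D+tA$, and $X\dashrightarrow X'$ is a $(D+\mu A)$-MMP for $0\leq\mu<t$.

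\item Suppose that $D+cA$ is nef for some $c>0$.
Then a $D$-MMP that contracts only $(D+cA)$-trivial rays is an MMP with scaling of $A$.
Indeed, $D+cA$ stays nef by (3), and each contracted ray shows that the threshold at that step is $c$.
\end{enumerate}
\end{rem}

\section{Termination of MMP}\label{sec3}

In this section we prove Theorem \ref{thm--main}.
The letter $X$ may now denote any model.
We begin with the usual application of the length of extremal rays.

\begin{lem}[cf.~{\cite[Proposition 3.2]{b11}}]\label{lem--trivial}
Let $(X,\Delta)$ be lc, put $D=K_X+\Delta$, and let $L=\sum_j r_jL_j$ with $r_j>0$ and $L_j$ nef Cartier divisors on $X$.
Fix $N>0$ with $Nr_j\geq 2\dim X$ for all $j$.
Then every $(D+NL)$-MMP $X\dashrightarrow X'$ is a $D$-MMP with $L_{X'}=L$, and every $(D+NL)_{X'}$-negative extremal ray is $D_{X'}$-negative and $L_{X'}$-trivial.
\end{lem}

\begin{proof}
A $(D+NL)$-negative extremal ray on $X$ is $D$-negative, so it is spanned by a curve $C$ with $NL\cdot C<-D\cdot C\leq2\dim X$.
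Thus all the non-negative integers $L_j\cdot C$ vanish.
By Remark \ref{rem--mmp} (3), a step contracting this ray is a step of a $D$-MMP, and it keeps each $L_j$ nef and Cartier.
The argument can therefore be repeated with the same $N$.
\end{proof}

The next lemma will show that an infimum of nef thresholds is attained.

\begin{lem}[cf.~{\cite[Theorem 4.1]{b12}}]\label{lem--closed}
Let $(X,\Delta)$ be an lc pair with a nef model, put $D=K_X+\Delta$, and let $A$ be ample.
Then there is $\epsilon>0$ with the following property.
Let $X\dashrightarrow X'$ be a bimeromorphic contraction such that $D_{X'}$ and $A_{X'}$ are $\R$-Cartier.
If, for some $t\in(0,\epsilon)$, the divisor $M=(D+tA)_{X'}$ is nef and $M\leq D+tA$, then $D_{X'}$ is nef.
\end{lem}

\begin{proof}
Let $(\bar X,\bar\Delta)$ be a nef model and put $P=K_{\bar X}+\bar\Delta$.
Take a log resolution $U$ of $(X,\Delta)$ that dominates $\bar X$.
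Put $J=K_U+\Gamma$, where $\Gamma$ is the strict transform of $\Delta$ plus the reduced exceptional divisor of $U\to X$.
Then
$$P\leq D\leq J\qquad\text{and}\qquad J_X=D.$$
Let $E=J-P\geq0$, a divisor on $U$.
Choose a Cartier divisor $B\geq A_{\bar X}$ on $\bar X$, and then $s>0$ such that
$$s\cdot\coeff_S(B-A)\leq\coeff_SE\quad\text{for every component $S$ of $E$.}$$
By Theorem \ref{thm--cone} (3), we may choose $N$ as in Lemma \ref{lem--trivial} for $(U,\Gamma)$ and the pullback of $P$.
We claim that $\epsilon=s/(N+1)$ has the required property.
Let $X'$, $t$, and $M$ be as in the statement, and put $\theta=t/\epsilon<1$.
We will show that $D_{X'}=P$.

We have $M\leq D+tA\leq P+E+tA$.
We also have $M_{\bar X}\leq P+tB$, so $M\leq P+tB$ by \eqref{eq--neg}.
Using the second bound along the components of $E$ and the first along the other prime divisors on $U$, we obtain
\begin{equation}\label{eq--1}
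M_U\leq P+tA+\tfrac{t}{s}E.
\end{equation}

Fix an effective ample divisor $H$ on $U$ and a Cartier divisor $B'\geq H_{X'}$ on $X'$.
For $\delta>0$, consider the pseudo-effective divisor
$$F=J+sA+\delta H+NP=(N+1)P+E+sA+\delta H$$
on $U$.
Since $sA+\delta H+NP$ is ample on $U$, Theorem \ref{thm--ample} (2) gives an $F$-MMP $U\dashrightarrow U'$ such that $Q=F_{U'}$ is nef.
Since $J+sA+\delta H$ is $\R$-linearly equivalent to the log canonical divisor of an lc pair, Lemma \ref{lem--trivial} gives $P_{U'}=P$.
By \eqref{eq--1}, we have $M_U\leq(1-\theta)P+\frac{t}{s}F$.
Pushing this forward to $U'$ and applying \eqref{eq--neg} there, we get
\begin{equation}\label{eq--2}
D_{X'}+tA_{X'}=M\leq(1-\theta)P+\tfrac{t}{s}Q.
\end{equation}
On the other hand, $Q\leq F\leq(N+1)J+sA+\delta H$.
We have $J_{X'}=D_{X'}$ because $X\dashrightarrow X'$ extracts no divisor.
So \eqref{eq--neg}, applied on $X'$, gives
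\begin{equation}\label{eq--3}
Q\leq(N+1)D_{X'}+sA_{X'}+\delta B'.
\end{equation}
Substituting \eqref{eq--3} into \eqref{eq--2} yields
$$(1-\theta)(D_{X'}-P)\leq\tfrac{t\delta}{s}B'.$$
The neighborhood of $W$ over which this holds may depend on $\delta$, but $D_{X'}$, $P$, and $B'$ do not.
On a fixed common resolution, we may therefore let $\delta\to0$ in the coefficient of each prime divisor whose image meets $W$.
Hence $D_{X'}\leq P$.
Conversely, $P\leq D$ and \eqref{eq--neg} give $P\leq D_{X'}$.
Thus $D_{X'}=P$ is nef.
\end{proof}

We now define the invariant for the induction.
It is recorded on one smooth model, so that neither the contraction of divisors nor a jump of the Picard number causes any trouble.

\begin{defn}[Neutral divisors]\label{defn--neutral}
Let $(X,\Delta)$ be lc and put $D=K_X+\Delta$.
An $\R$-Cartier divisor $M$ on $X$ is {\em neutral for $(X,\Delta)$} if, for every $D$-MMP $X\dashrightarrow X'$, the divisor $M_{X'}$ is trivial on all $D_{X'}$-negative extremal rays.
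Given a smooth model $V$ such that $V\dashrightarrow X$ is a bimeromorphic contraction, we define a linear subspace of $N^1(V/Y;W)$ by
$$T(X,\Delta)=\{[G]\mid\text{$G$ is an $\R$-divisor on $V$, and $G_X$ is $\R$-Cartier and neutral}\}.$$
\end{defn}

\begin{rem}\label{rem--neutral}
An $\R$-Cartier divisor $M$ on $X$ is neutral if and only if $[M_V]\in T(X,\Delta)$.
One direction follows from $(M_V)_X=M$.
For the other, suppose that $F=M_V-G$ is numerically trivial over $W$ and $G_X$ is neutral.
For every $D$-MMP $X\dashrightarrow X'$, the divisor $F_{X'}=M_{X'}-G_{X'}$ is $\R$-Cartier, so \eqref{eq--neg} applied to $F$ and $-F$ gives $F_{X'}=F$.
Thus $M_{X'}$ and $G_{X'}$ are numerically equivalent over $W$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm--main}]
Fix a resolution $V$ of the given variety.
Consider all triples $(X,\Delta,A)$ such that $V\dashrightarrow X$ is a bimeromorphic contraction of models, $(X,\Delta)$ is an lc pair satisfying \eqref{eq--star}, and $A$ is ample with $K_X+\Delta+A$ nef.
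We claim that every such triple has a complete $(K_X+\Delta)$-MMP with scaling of $A$.

Suppose not.
Since $N^1(V/Y;W)$ is finite-dimensional, we can choose a counterexample for which $\dim T(X,\Delta)$ is maximal.
Put $D=K_X+\Delta$.

\begin{step}\label{step1}
In this step we change $A$ so that $D+cA$ is not neutral for any $c>0$.

Suppose that $D+cA$ is neutral for some $c>0$.
Then it is nef by Theorem \ref{thm--cone} (1), and every $D$-MMP is an MMP with scaling of $A$ by Remark \ref{rem--mmp} (5).
So no $D$-MMP at all is complete.
In particular, Theorem \ref{thm--flip} gives a step $X\overset{f}{\to}Z\overset{f^+}{\leftarrow}X^+$ contracting a ray $R$, and there is a $D_{X^+}$-negative extremal ray $R^+$ on $X^+$.

Choose an ample divisor $B$ on $Z$ such that both $H=f^*B-D$ and $(f^+)^*B+D_{X^+}$ are ample.
Then $(X,\Delta,H)$ is also a counterexample.
For $c\neq1$, we have $(D+cH)\cdot R=(1-c)D\cdot R\neq0$.
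For $c=1$, we have $(D+H)_{X^+}\cdot R^+=(f^+)^*B\cdot R^+>0$.
Hence no $D+cH$ is neutral, and we replace $A$ by $H$.
\end{step}

\begin{step}\label{step2}
Let $\lambda$ be the infimum of the nef thresholds on $X'$, taken over all $D$-MMP $X\dashrightarrow X'$ with scaling of $A$.
In this step we show that $\lambda$ is attained.

Moving $A$ in its $\R$-linear equivalence class, we may assume that $A\geq0$ and $(X,\Delta+A)$ is lc.
By Remark \ref{rem--mmp} (4), the divisor $D+tA$ is pseudo-effective for each of these thresholds $t$, and therefore so is $D+\lambda A$.
Hence $(X,\Delta+\lambda A)$ has a nef model, by \eqref{eq--star} if $\lambda=0$ and by Theorem \ref{thm--ample} (1) if $\lambda>0$.
Let $\epsilon$ be given by Lemma \ref{lem--closed} for this pair and $A$, and choose $X\dashrightarrow X'$ with threshold $t<\lambda+\epsilon$.
If $t>\lambda$, then Remark \ref{rem--mmp} (4) and the lemma show that $(D+\lambda A)_{X'}$ is nef, contrary to the definition of $t$.
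So $t=\lambda$.
Since $X\dashrightarrow X'$ is not complete, $\lambda>0$.
\end{step}

\begin{step}\label{step3}
In this step we continue the MMP below $\lambda$ and get a contradiction.

Let $\Delta'$ be the transform of $\Delta$ on $X'$.
The divisor $L=(D+\lambda A)_{X'}$ is nef, and $(X',\Delta'+\lambda A_{X'})$ is lc because $L\leq D+\lambda A$.
By Theorem \ref{thm--cone} (3), we may take $N$ as in Lemma \ref{lem--trivial} for $(X',\Delta')$ and $L$.
Put $\mu=\frac{N}{N+1}\lambda$ and $\Theta=\Delta'+\mu A_{X'}$, so that
$$D_{X'}+NL=(N+1)(K_{X'}+\Theta).$$
Since $0<\mu<\lambda$, the map $X\dashrightarrow X'$ is a $(D+\mu A)$-MMP.
By Theorem \ref{thm--ample} (1) and Remark \ref{rem--mmp} (2), the lc pair $(X',\Theta)$ satisfies \eqref{eq--star}.

By Lemma \ref{lem--trivial}, every $(K_{X'}+\Theta)$-MMP continues the $D$-MMP $X\dashrightarrow X'$, and all negative extremal rays on its models are $D$-negative and $L$-trivial.
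It follows that
$$T(X,\Delta)\subset T(X',\Theta)\qquad\text{and}\qquad[(D+\lambda A)_V]\in T(X',\Theta).$$
This class is not in $T(X,\Delta)$, by Step \ref{step1} and Remark \ref{rem--neutral}.
Hence $\dim T(X',\Theta)>\dim T(X,\Delta)$.
By maximality, the claim holds for $(X',\Theta)$ and any sufficiently ample divisor on $X'$.
In particular, there is a complete $(K_{X'}+\Theta)$-MMP $X'\dashrightarrow X''$.

By Remark \ref{rem--mmp} (5), the composite $X\dashrightarrow X''$ is a $D$-MMP with scaling of $A$.
If $(D+\mu A)_{X''}$ is nef, we contradict the definition of $\lambda$.
Otherwise, some $(D+\mu A)_{X''}$-negative extremal ray has a contraction of fiber type.
This ray is $D_{X''}$-negative, so $X\dashrightarrow X''$ is complete, which is again a contradiction.
The claim is proved.
\end{step}

We return to the pair in Theorem \ref{thm--main}.
It satisfies \eqref{eq--star} by Remark \ref{rem--models}, so it has a complete MMP $X\dashrightarrow X_n$ with scaling of $A$.
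The finitely many steps are defined over one Stein open neighborhood $Y'$ of $W$, and $(X_n,\Delta_n)$ is a log minimal model or a Mori fiber space by Remark \ref{rem--mmp} (1).

Finally, suppose that $(X,\Delta)$ has a good minimal model $(\bar X,\bar\Delta)$.
Then $K_X+\Delta$ is pseudo-effective.
By Remark \ref{rem--models}, the pair $(X_n,\Delta_n)$ is a log minimal model, and $K_{X_n}+\Delta_n$ and $K_{\bar X}+\bar\Delta$ have the same pullback to a common resolution.
Hence $K_{X_n}+\Delta_n$ is semi-ample over a neighborhood of $W$.
\end{proof}

\end{document}
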